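\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{\textbf{\normalsize SUPERCRITICAL SHARPNESS FOR THE GAUSSIAN FREE FIELD\\ ON TRANSITIVE GRAPHS OF FAST GROWTH}}
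\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the level sets of the Gaussian free field on a unimodular transitive graph whose balls grow at least stretched exponentially. This class contains every known Cayley graph of superpolynomial growth. We prove that the whole supercritical phase is sharp: at each level below the critical one, the cluster of the origin is finite and has at least $n$ vertices with probability $\exp\{-n^{1-o(1)}\}$. The decay is exponential if the graph is nonamenable. Consequently the percolation probability is smooth below the critical level, and analytic in the nonamenable case. The proof rests on a nearly optimal bound for the probability that a set is disconnected. It uses no renormalization, and never needs the law of the field given an explored cluster.
\end{abstract}

\section{Introduction}

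The existence of an infinite cluster says little, by itself, about the clusters that stay finite. A supercritical phase is called \emph{sharp} when large finite clusters are very unlikely at each of its parameters. For Bernoulli percolation, sharpness was proved on $\Z^d$ in \cite{GM}, on nonamenable transitive graphs in \cite{HH}, on transitive graphs of polynomial growth in \cite{CMT}, and recently on all transitive graphs in \cite{DERST}. Much less is known when the dependence has infinite range. On $\Z^d$, sharpness holds for the level sets of the Gaussian free field \cite{DGRS,PS} and for the vacant set of random interlacements \cite{RI1,RI2,GRS}, by renormalization arguments built on Euclidean boxes. On regular trees the branching structure gives detailed information about the free field \cite{Szn,AC}; see also \cite{GP} for related results on finite graphs. To our knowledge, sharpness of the full supercritical phase of the discrete free field has not been established on any general class of transitive graphs.

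Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{RI2} showed, for the vacant set on $\Z^d$, that a single monotone quantity governs the supercritical picture, namely the probability of disconnection. We follow this principle away from the lattice, for the free field. We prove a disconnection estimate at every supercritical level, with no further hypothesis, and deduce sharpness from it.

\subsection{Main result}
Let $G=(V,E)$ be a connected, locally finite, vertex-transitive graph of degree $D$, with a fixed vertex $o$. We write $B(x,r)$ for its balls and $B_r=B(o,r)$. Throughout, we assume that $G$ is unimodular, as are all Cayley graphs and all amenable transitive graphs, and that for some $\alpha\in(0,1]$,
\begin{equation}\label{e:growth}
|B_r|\ge \exp\{r^\alpha\}\quad\text{for all large } r .
\end{equation}
Condition \eqref{e:growth} holds for nonamenable groups, for linear or solvable groups that are not virtually nilpotent, and for Grigorchuk's group. It is conjectured to hold for every group of superpolynomial growth \cite{Gri}.

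Let $P$ be the transition matrix of simple random walk and $g=\sum_{k\ge0}P^k$ its Green function. The Gaussian free field is the centered Gaussian field $\varphi=(\varphi_x)_{x\in V}$ with covariance $g$. Denote by $\cC^h$ the cluster of $o$ in $\{\varphi\ge h\}$, and set
\[
\theta(h)=\P[\,|\cC^h|=\infty\,],\qquad h_*=\sup\{h:\theta(h)>0\}.
\]
One knows that $h_*\ge0$, see \cite{BLM,AS}. Below, $c$ and $C$ are positive constants whose value may change. They depend on $G$, on $\alpha$, and on the level or interval of levels under discussion, but never on a scale or on a set of vertices. Numbered constants keep their value.

\begin{theorem}\label{T:main}
Let $I\subset(-\infty,h_*)$ be a compact interval. For all $h\in I$ and $n\ge C$,
\begin{equation}\label{e:main}
e^{-Cn}\ \le\ \P[\,n\le|\cC^h|<\infty\,]\ \le\ \exp\big\{-n\,e^{-(\log\log n)^{C}}\big\}.
\end{equation}
If $G$ is nonamenable, the right-hand side can be replaced by $e^{-cn}$.
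\end{theorem}

The lower bound is elementary. It shows that the power of $n$ in the upper bound is the correct one. The theorem and its proof have the following consequences.

\begin{corollary}\label{C:main}
\begin{itemize}
\item[i)] For $h<h_*$, the probability that $B_r$ meets no infinite cluster of $\{\varphi\ge h\}$ is at most $\exp\{-|B_r|^{1-o(1)}\}$ as $r\to\infty$.
\item[ii)] The function $\theta$ is infinitely differentiable on $(-\infty,h_*)$. It is analytic there if $G$ is nonamenable.
\end{itemize}
\end{corollary}

We state plainly what is not proved. The theorem concerns the free field; we were unable to obtain it for the vacant set of random interlacements, for a reason given in Remark~\ref{R:final}. It does not cover nonunimodular graphs or graphs of polynomial growth, and it says nothing about the level $h_*$ itself. On amenable graphs we expect the exact rate in \eqref{e:main} to be a capacity, as it is on $\Z^d$ \cite{PS}, and we find it only up to a factor $n^{o(1)}$.

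\subsection{Proof outline}
Neither existing route to sharpness is open to us. The arguments of \cite{DGRS,RI2} need a renormalization scheme, which a general graph does not have. The argument of \cite{DERST} explores clusters one after the other and uses that the unexplored edges keep their law. For the free field, an exploration shifts the rest of the field by a harmonic function. This shift can be negative at a large distance from the explored set, precisely where the next cluster has to pass. We avoid such conditioning altogether, in four steps.

\emph{Holes are rare.} Call a ball of radius $m$ a hole if it meets no cluster with at least $e^{m^5}$ vertices. We show that holes have probability at most $e^{-m^{c}}$. Following an idea of Easo and Hutchcroft \cite{EH}, we combine Talagrand's sharp threshold inequality with a two-ghost inequality in the spirit of \cite{AKN,Hut20}. The latter is proved here for the Gaussian variables that generate the field.

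\emph{The level set contains an expanding core.} Under \eqref{e:growth}, the boundary of a set of volume at most $n^2$ is smaller than the set by at most a power of $\log n$. If $m$ is a suitable power of $\log\log n$, holes are too rare to cover such boundaries on average. A path that joins two nearby large clusters has length of order $m$, and opening it by sprinkling has probability at least $e^{-Cm^3}$. The clusters are so large that this cost is negligible, as in the classical argument of \cite{AKS,ABS}. We then remove all sets with few open exits, in the manner of \cite{BLS}. Mass transport shows that what remains has positive density, and by construction it expands at all volumes up to $n^2$.

\emph{From constant to exponentially high probability.} Because of the core, with probability at least $1/3$ one must close $|S|n^{-o(1)}$ vertices to cut a given set $S$ off from all large clusters. Any shift of the field that does so has large energy. Gaussian concentration turns this into the disconnection estimate. The core thus has to exist only with constant probability, and this is why the dependence between holes causes no harm.

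\emph{Finite clusters.} The disconnection estimate is strong enough for a union bound over the coarse shapes of a cluster. A large cluster therefore passes close to much larger ones in many places. At each of them it has a fair chance to join them, and we conclude as in \cite{DGRS,Hut23}.

\subsection{Organization}
Section~\ref{S:prelim} collects geometric and Gaussian preliminaries. Sections~\ref{S:sprinkle} and \ref{S:holes} supply two separate ingredients, the sprinkling device and the bound on holes. In Section~\ref{S:deduce} we state the disconnection estimate, Proposition~\ref{P:disc}, and deduce Theorem~\ref{T:main} and Corollary~\ref{C:main} from it. Section~\ref{S:glue} proves that estimate, subject to the existence of the core, which is established in Section~\ref{S:core}.

\section{Preliminaries}\label{S:prelim}

\subsection{Geometry}
We write $d(\cdot,\cdot)$ for the graph distance and $A^r=\bigcup_{x\in A}B(x,r)$ for $A\subset V$. Note that $|B_r|\le e^{Cr}$ for $r\ge1$. We use twice that in a graph of maximal degree $\Delta$, at most $(e\Delta)^j$ connected sets of $j$ vertices contain a given vertex.

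A random object is called \emph{invariant} if its law, jointly with the other fields present, is preserved by the automorphisms of $G$. Unimodularity gives the mass transport principle \cite[Section~8.2]{LP}: if $F:V\times V\to\R$ is an invariant random function that is nonnegative or satisfies $\E\sum_x|F(o,x)|<\infty$, then
\begin{equation}\label{e:mtp}
\E\sum_{x}F(o,x)=\E\sum_x F(x,o).
\end{equation}

Let $Q=(\mathrm{Id}+P)/2$, so that $g=\frac12\sum_{k\ge0}Q^k$. By a bound of Varopoulos, \eqref{e:growth} implies
\begin{equation}\label{e:heat}
q_k:=\sup_{x,y}Q^k(x,y)\le C\exp\{-ck^{\beta}\},\qquad \beta=\frac{\alpha}{\alpha+2}.
\end{equation}
See \cite[Corollary~6.32]{LP}; the isoperimetric inequality used there holds on all transitive graphs \cite[Lemma~10.46]{LP}. With $\langle\cdot,\cdot\rangle$ the scalar product of $\ell^2(V)$, define
\[
\lambda(n)=\sup\big\{\langle f,gf\rangle:\ \|f\|_2=1,\ |\mathrm{supp}\,f|\le n\big\}\ \ (\ge 1).
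\]

\begin{lemma}\label{L:iso}
One has $\lambda(n)\le C(\log 2n)^{1/\beta}$, and $\lambda$ is bounded if $G$ is nonamenable. If $|A|\le n$, there are at least $|A|/\lambda(n)$ pairs of neighbors $(x,y)$ with $x\in A$ and $y\notin A$.
\end{lemma}

\begin{proof}
For $f$ as above, $\langle f,Q^kf\rangle\le\min\{1,nq_k\}$. Summing over $k$ and using \eqref{e:heat} gives the first claim. If $G$ is nonamenable, then $\|Q\|_{2\to2}<1$, which gives the second. For the third, \eqref{e:heat} shows that $g1_A\in\ell^2(V)$. The Cauchy--Schwarz inequality for the form $\langle\cdot,(\mathrm{Id}-P)\,\cdot\rangle$ yields
\[
|A|^2=\langle1_A,(\mathrm{Id}-P)g1_A\rangle^2\le\langle1_A,(\mathrm{Id}-P)1_A\rangle\,\langle1_A,g1_A\rangle .
\]
The first factor on the right is $1/D$ times the number of pairs in question, and the second is at most $\lambda(n)|A|$.
\end{proof}

\subsection{The free field}
We use the finite-range decomposition of \cite{DGRSY} in the following form. Let $(Z_{k,e})$ be independent standard Gaussian variables, indexed by $k\ge0$ and by the oriented edges $e=(y,y')$. We say that $Z_{k,e}$ is \emph{based at} $y$. Put
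\[
\sigma_{2j}(x,e)=\frac{Q^j(x,y)}{\sqrt{2D}},\qquad \sigma_{2j+1}(x,e)=\frac{Q^j(x,y)+Q^j(x,y')}{\sqrt{8D}},\qquad \varphi^k_x=\sum_e\sigma_k(x,e)Z_{k,e}.
\]
Since $\sum_{e}(\delta_y+\delta_{y'})(\delta_y+\delta_{y'})^{T}=4DQ$, the field $\varphi^k$ has covariance $\frac12Q^k$. Hence we may take $\varphi=\sum_{k\ge0}\varphi^k$. The kernels satisfy
\begin{equation}\label{e:kernel}
\sigma_k\ge0,\qquad \sigma_k(x,e)=0\ \text{ if } d(x,y)>k+1,\qquad \sum_e\sigma_k(x,e)=\sqrt{D/2}.
\end{equation}
The variables $\varphi^0_x$ are independent, with variance $\frac12$. They are also independent of $\eta=\varphi-\varphi^0$, which has covariance $g-\frac12\mathrm{Id}$.

\begin{lemma}\label{L:conc}
Let $\Lambda\subset V$ be finite, let $\mathcal A,\mathcal B\subset\R^\Lambda$ be Borel sets, and let $\eps>0$ and $k\ge1$. Suppose that for all $a\in\mathcal A$ and $b\in\mathcal B$, one has $a_x-b_x\ge\eps$ for at least $k$ vertices $x$. Then
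\[
\P[\varphi|_\Lambda\in\mathcal A]\ \P[\varphi|_\Lambda\in\mathcal B]\le\exp\{-\eps^2k/(4\lambda(k))\}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the restriction of $g$ to $\Lambda$, and let $U$ consist of $k$ such vertices. Then
\[
(\eps k)^2\le\langle a-b,1_U\rangle^2\le\langle a-b,\Sigma^{-1}(a-b)\rangle\,k\lambda(k).
\]
So $\Sigma^{-1/2}\mathcal A$ and $\Sigma^{-1/2}\mathcal B$ are at Euclidean distance at least $s=\eps\sqrt{k/\lambda(k)}$. The standard Gaussian measures of two sets at distance at least $s$ have product at most $e^{-s^2/4}$, see \cite{Mau}.
\end{proof}

We also need the Gaussian form of Talagrand's inequality \cite{Tal}, due to Keller, Mossel and Sen \cite{KMS} for sets. In the version of \cite{CEL}, it states that every smooth $f:\R^j\to[-1,1]$ satisfies, for the standard Gaussian measure,
\[
\mathrm{Var}(f)\le C\sum_{i}\frac{\|\partial_if\|_1(1+\|\partial_if\|_1)}{\big(1+\log^+(1/\|\partial_if\|_1)\big)^{1/2}},
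\]
with $C$ independent of $j$. If $f$ is increasing, then $\|\partial_if\|_1=\E[fX_i]$, where $X_i$ is the $i$-th coordinate. Now let $H$ be an increasing event of countably many independent standard Gaussian variables $X_i$. Apply the inequality to the conditional probability of $H$ given finitely many of them, smoothed by the Ornstein--Uhlenbeck semigroup. In the limit we obtain, for $\iota\in(0,\frac12]$,
\begin{equation}\label{e:tal}
\sup_i\E[1_HX_i]\le\iota\quad\Longrightarrow\quad\sum_i\E[1_HX_i]\ge c\,\P[H](1-\P[H])\sqrt{\log(1/\iota)}.
\end{equation}

\section{Sprinkling with white noise}\label{S:sprinkle}

The next statement plays the part of the sprinkled finite energy property of \cite{RI2}. It shows that lowering the level amounts to opening vertices independently.

\begin{proposition}\label{P:sprinkle}
For $\eps>0$ there is an invariant coupling of two free fields $\varphi,\varphi'$, a centered Gaussian field $\eta$ with covariance $g-\frac12\mathrm{Id}$, and i.i.d.\ variables $(\zeta_x)_{x\in V}$ independent of $(\varphi',\eta)$, such that
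\[
\varphi=\max\{\varphi'-\eps,\ \zeta+\eta\}\qquad\text{and}\qquad\P[\zeta_o\ge s]\ge c(\eps)e^{-2s^2}\quad\text{for } s\ge0 .
\]
\end{proposition}

\begin{proof}
Write $\varphi'=\xi'+\eta$, where $\xi'$ is the white noise part, and let $F$ be the distribution function of $\xi'_o$. Since $F$ is log-concave, the ratio $F(s)/F(s+\eps)$ is nondecreasing in $s$. It is continuous and has limits $0$ and $1$. Let $\zeta_x$ have this distribution function. Then $\max\{\xi'_x-\eps,\zeta_x\}$ has distribution function $F$, so $\varphi$ is a free field. Finally, $\P[\zeta_o\ge s]\ge F(s+\eps)-F(s)\ge\eps\pi^{-1/2}e^{-(s+\eps)^2}$ for $s\ge0$.
\end{proof}

Given a level $h$, call $x$ \emph{forced} if $\zeta_x\ge h-\eta_x$. Then
\begin{equation}\label{e:union}
\{\varphi\ge h\}=\{\varphi'\ge h+\eps\}\cup\{x:x\text{ is forced}\}.
\end{equation}
Conditionally on $(\varphi',\eta)$, vertices are forced independently. Moreover, if $s\ge1$ and $\gamma$ is a set of at most $4s$ vertices on which $\eta\ge-s$, then
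\begin{equation}\label{e:cost}
\P[\text{every vertex of $\gamma$ is forced}\mid\varphi',\eta]\ge e^{-C_1s^3}.
\end{equation}
The constant $C_1$ depends on $\eps$, and is uniform for $h$ in a compact interval.

\section{An a priori bound on holes}\label{S:holes}

\begin{proposition}\label{P:holes}
Let $h<h_*$. For $m\ge C$ and $N=\lceil e^{m^5}\rceil$,
\[
\P\big[B_m\text{ meets no cluster of $\{\varphi\ge h\}$ with at least $N$ vertices}\big]\le\exp\{-m^{\alpha/5}\}.
\]
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ with $h+3\eps<h_*$, and take $m$ large. Let $\ell=\lfloor m^{\alpha/4}\rfloor$, $\psi=\sum_{k\le\ell}\varphi^k$ and $\bar\psi=\varphi-\psi$. These two fields are independent. By \eqref{e:heat}, $\mathrm{Var}(\bar\psi_x)\le Ce^{-c\ell^\beta}$, and therefore
\begin{equation}\label{e:tail}
\P[\,|\bar\psi_x|>\eps\,]\le N^{-10}.
\end{equation}

To the variables $Z_{k,e}$ with $k\le\ell$, add Gaussian variables $Y_x$ and $Y'_x$ for $x\in V$. Under $\P_t$, let all of them be independent with mean $t$ and variance $1$. We consider $0\le t\le t_1:=\eps/((\ell+1)\sqrt D)$. Call $x$ \emph{open} if $\psi_x\ge h+2\eps$. Let $K_x$ be the component of $x$ in the graph on $V$ that retains the edges with two open endpoints. In particular $K_x=\{x\}$ if $x$ is not open.

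Call $x$ \emph{red} if $Y_x\ge a$, and \emph{blue} if $Y_x'\ge a'$. The thresholds are chosen so that these events have $\P_0$-probabilities $1/|B_m|$ and $N^{-8}$. A \emph{ghost} is a vertex that is red or blue. By the Cauchy--Schwarz inequality, for $t\le1$,
\begin{equation}\label{e:ghost}
\P_t[x\text{ is red}]\le2|B_m|^{-1/2},\qquad\P_t[x\text{ is blue}]\le2N^{-4}.
\end{equation}
Let $H$ be the event that $K_x$ contains a blue vertex for some red $x\in B_m$. It is increasing in all the variables.

We first check that $\P_0[H]\ge c$. If $\cC^{h+3\eps}$ is infinite and $|K_o|<N^8$, then $\bar\psi>\eps$ at some vertex of $K_o$ or at one of its neighbors. By \eqref{e:tail} and independence, it follows that $\P_0[|K_o|\ge N^8]\ge\theta(h+3\eps)/2$. The colors are independent of $\psi$. The ball $B_m$ contains a red vertex with probability at least $1-1/e$, and the same bound holds for a set of $N^8$ vertices to contain a blue one. This proves the claim.

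\begin{lemma}\label{L:infl}
For $t\in[0,t_1]$ and each variable $X$ among the $Z_{k,e}$, $Y_x$ and $Y'_x$, one has $\E_t[1_H(X-t)]\le|B_m|^{-1/6}$.
\end{lemma}

We postpone the proof of the lemma for a moment. The function $t\mapsto\P_t[H]$ is nondecreasing. Shifting all the variables increases it at least as much as shifting finitely many of them. Hence its derivative, where it exists, is at least $\sum_X\E_t[1_H(X-t)]$. By Lemma~\ref{L:infl}, \eqref{e:tal} and \eqref{e:growth}, the nondecreasing function $\log(\P_t[H]/\P_t[H^c])$ has derivative at least $cm^{\alpha/2}$ almost everywhere, as long as it is finite. Since $t_1\ge cm^{-\alpha/4}$, we obtain
\[
\P_{t_1}[H^c]\le C\exp\{-cm^{\alpha/4}\}.
\]

By \eqref{e:ghost}, the $\P_{t_1}$-probability that $H$ occurs while $|K_x|<N$ for all $x\in B_m$ is at most $2|B_m|N^{-3}\le N^{-1}$. By \eqref{e:kernel}, passing from $\P_0$ to $\P_{t_1}$ adds to $\psi$ a constant that is at most $\eps$. So, outside an event of $\P$-probability $C\exp\{-cm^{\alpha/4}\}$, the set $\{\psi\ge h+\eps\}$ contains a connected set of $N$ vertices that meets $B_m$. Choose one as a function of $\psi$. By \eqref{e:tail}, it lies in $\{\varphi\ge h\}$ except with probability $N^{-9}$. The proposition follows.
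\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:infl}]
The event $H$ depends on $Y_x$ only through $1\{Y_x\ge a\}$. Therefore
\[
\E_t[1_H(Y_x-t)]\le\E_t[1_{\{Y_x\ge a\}}(Y_x-t)]\le\P_t[Y_x\ge a]^{1/2},
\]
and \eqref{e:ghost} gives the claim. The variable $Y_x'$ is treated in the same way.

Now let $X=Z_{k,e}$ be based at $y$. Let $\cN_y$ be the number of finite components that meet $B(y,\ell+2)$ and contain a ghost. We claim that, for almost every value of the other variables,
\begin{equation}\label{e:mono}
1_H+\cN_y\ \text{ is a nonincreasing function of } X .
\end{equation}
By \eqref{e:kernel}, increasing $X$ can only merge components that meet $B(y,\ell+2)$, and this cannot increase $\cN_y$. Suppose that the increase makes $H$ occur. Then a component with a red vertex and no blue vertex has merged with a component that has a blue vertex. The first of them is finite. Indeed, only finitely many configurations arise as $X$ varies, and almost surely every infinite component in each of them contains a blue vertex. Hence $\cN_y$ drops by at least one, whether the second component is finite or not. This proves \eqref{e:mono}.

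Let $S_y$ be the sum of $X-t$ over the $D(\ell+1)$ variables $X$ based at $y$. By \eqref{e:mono}, we have $0\le\E_t[1_H(X-t)]\le-\E_t[\cN_y(X-t)]$ for each of them. It is thus enough to bound $|\E_t[\cN_yS_y]|$, which does not depend on $y$. Apply \eqref{e:mtp} to
\[
F(y,x)=\frac{S_y}{|K_x|}\,1\{K_x\text{ is finite, contains a ghost and meets }B(y,\ell+2)\}.
\]
This gives
\begin{equation}\label{e:akn}
\E_t[\cN_oS_o]=\E_t\Big[\frac{1\{K_o\text{ is finite and contains a ghost}\}}{|K_o|}\sum_{y:\,d(y,K_o)\le\ell+2}S_y\Big].
\end{equation}

Explore $K_o$ one vertex at a time. When treating a vertex $x$, reveal the variables based in $B(x,\ell+2)$ that are not yet known. They determine the states of $x$ and of its neighbors. In the order in which they are revealed, the $S_y$ are independent centered Gaussian variables with variance $D(\ell+1)$. Continue the sequence with independent copies after the exploration stops, and let $(M_i)$ be its partial sums. The sum in \eqref{e:akn} equals $M_i$ for some $i\le b|K_o|$, where $b=|B_{\ell+2}|$. Given the $Z_{k,e}$, the component $K_o$ contains a ghost with probability at most $\min\{1,\nu|K_o|\}$, where $\nu=4|B_m|^{-1/2}$. We split according to $2^j\le|K_o|<2^{j+1}$ and use Doob's inequality:
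\[
|\E_t[\cN_oS_o]|\le\sum_{j\ge0}\min\{2^{-j},\nu\}\ \E_t\Big[\max_{i\le2^{j+1}b}|M_i|\Big]\le C\sqrt{(\ell+1)\,b\,\nu}.
\]
By \eqref{e:growth}, $(\ell+1)b\le e^{C\ell}\le|B_m|^{1/10}$. So the right-hand side is at most $C|B_m|^{-1/5}$.
\end{proof}

\section{Finite clusters from disconnection}\label{S:deduce}

Let $\cJ_n^h(\varphi)$ be the union of the clusters of $\{\varphi\ge h\}$ that have more than $2n$ vertices. The central estimate of the paper is the following.

\begin{proposition}[Disconnection]\label{P:disc}
Let $h<h_*$. Suppose that the integers $m$ and $n$ satisfy
\begin{equation}\label{e:mn}
m\ge C,\qquad n\ge e^{m^2},\qquad\lambda(n^2)\le\exp\{m^{\alpha/6}\}.
\end{equation}
Then for every $S\subset V$ with $1\le|S|\le n^2$,
\[
\P\big[S^m\cap\cJ_n^h(\varphi)=\emptyset\big]\le3\exp\big\{-e^{-m^6}|S|\big\}.
\]
\end{proposition}

By monotonicity, the constant in \eqref{e:mn} that works for $h$ also works for all lower levels. We assume the proposition in this section, and prove it in Sections~\ref{S:glue} and \ref{S:core}.

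\begin{proof}[Proof of Theorem~\ref{T:main}]
For the lower bound, fix a connected set $A\ni o$ with $|A|=n$. The white noise part of the field gives
\[
\P[\cC^h=A\mid\eta]\ge\exp\Big\{-C\sum_{x\in A^1}(1+\eta_x^2)\Big\}.
\]
Jensen's inequality then yields $\P[\cC^h=A]\ge e^{-Cn}$.

We turn to the upper bound. Fix $\eps>0$ with $\max I+\eps<h_*$, and let $m_0$ be a large constant. Given $n$, let $m$ be the smallest integer $m\ge m_0$ such that $\lambda(n^2)\le\exp\{m^{\alpha/6}\}$. Put
\[
r=\lceil m^{7/\beta}\rceil,\qquad\rho=2r,\qquad t=\lfloor n/|B_{5\rho}|\rfloor .
\]
By Lemma~\ref{L:iso},
\begin{equation}\label{e:rho}
\rho\le C(\log\log n)^C,\quad\text{and $\rho\le C$ if $G$ is nonamenable.}
\end{equation}
We take $n$ so large that $n\ge e^{\rho^4}$. Then \eqref{e:mn} holds. By \eqref{e:growth} and \eqref{e:heat}, if $m_0$ is large enough,
\begin{equation}\label{e:r}
|B_r|\ge e^{m^7}\qquad\text{and}\qquad q_\rho\,\lambda(n^2)\le1 .
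\end{equation}

Let $h\in I$, use the coupling of Proposition~\ref{P:sprinkle}, and write $\cJ=\cJ_n^{h+\eps}(\varphi')$. Call a vertex $x$ \emph{favorable} if $B(x,\rho)$ meets $\cJ$ and $\eta\ge-\rho$ on $B(x,\rho)$. A \emph{skeleton} is a set of $t$ vertices, at mutual distances larger than $5\rho$, that meets $B_\rho$ and is connected for the relation $d(x,y)\le7\rho$.

\begin{lemma}\label{L:skel}
With probability at least $1-e^{-t}$, every skeleton contains at least $t/3$ favorable vertices.
\end{lemma}

\begin{proof}
There are at most $e^{C\rho t}$ skeletons. If the conclusion fails, some skeleton has a subset $T$ with $|T|\ge t/3$ whose vertices all violate the first condition, or all violate the second. There are at most $e^{C\rho t}$ choices for $T$. We fix one.

In the first case, let $S=\bigcup_{x\in T}B(x,r)$. Then $te^{m^7}/3\le|S|\le n$, and $S^m$ misses $\cJ$. By Proposition~\ref{P:disc}, this has probability at most $e^{-\rho^2t}$.

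In the second case, $\eta<-\rho$ on a set $A$ that consists of one vertex of $B(x,\rho)$ for each $x\in T$. There are at most $e^{C\rho t}$ such sets, and their vertices are at mutual distances larger than $3\rho$. Write $g=\frac12\sum_{k<\rho}Q^k+Q^rgQ^r$. The function $f=Q^r1_A$ is supported on at most $n$ vertices, and $\|f\|_2^2\le q_\rho|A|$ because the balls of radius $r$ around the points of $A$ are disjoint. Hence, by \eqref{e:r},
\[
\mathrm{Var}\Big(\sum_{y\in A}\eta_y\Big)\le\langle1_A,g1_A\rangle\le g(o,o)|A|+\lambda(n)q_\rho|A|\le C|A| .
\]
It follows that $\P[\eta<-\rho\text{ on }A]\le e^{-c\rho^2t}$. A union bound completes the proof, provided $m_0$ is large.
\end{proof}

We now condition on $(\varphi',\eta)$ and explore $\cC^h$ by revealing the variables $\zeta_x$. All choices are made using a fixed enumeration of $V$. The first vertex to be visited is $o$. Each later one is an unvisited neighbor of a visited vertex at which $\varphi\ge h$, and the exploration stops when there is none. Visiting $v$ means revealing $\zeta_v$, which by \eqref{e:union} determines whether $\varphi_v\ge h$.

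Just before visiting $v$, we check whether $B(v,\rho)$ contains a vertex at distance larger than $5\rho$ from all the \emph{centers} chosen so far. If it does, we choose one such vertex $x$ as a new center. If moreover $x$ is favorable, we make an \emph{attempt}: we take a path in $B(x,\rho)$ from $v$ to $\cJ$ with at most $2\rho+1$ vertices, and reveal $\zeta$ on it. The attempt succeeds if all the vertices of the path are forced. In that case $\cC^h$ meets $\cJ$, and so $|\cC^h|>2n$.

After the check at $v$, every vertex of $B(v,\rho)$ is within distance $5\rho$ of a center. Therefore, when a new center $x$ is chosen, $B(x,\rho)$ contains no visited vertex. It is also disjoint from the balls of radius $\rho$ around the earlier centers. Thus $\zeta$ is still unrevealed on $B(x,\rho)$. By \eqref{e:cost}, each attempt succeeds with conditional probability at least $e^{-C_1\rho^3}$ given the past.

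Suppose that $n\le|\cC^h|\le2n$. Then all attempts fail. Every vertex of $\cC^h$ is visited, hence lies within distance $5\rho$ of a center, so there are at least $t$ centers. The first center lies in $B_\rho$, and each later one is within distance $6\rho+1$ of an earlier one. So the first $t$ centers form a skeleton. By Lemma~\ref{L:skel},
\begin{equation}\label{e:dyadic}
\P[\,n\le|\cC^h|\le2n\,]\le e^{-t}+\big(1-e^{-C_1\rho^3}\big)^{t/3}\le2\exp\{-ne^{-\rho^4}\}.
\end{equation}
We apply \eqref{e:dyadic} with $2^jn$ in place of $n$ and sum over $j\ge0$. In view of \eqref{e:rho}, both upper bounds follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
For i), let $n=|B_r|$ and choose $m$ as in the previous proof, so that $m\le C(\log r)^C$. Apply Proposition~\ref{P:disc} to $S=B_{r-m}$, which has at least $n/|B_m|$ vertices. The probability in question is at most
\[
3\exp\{-e^{-m^6}n/|B_m|\}+n\,\P[\,2n<|\cC^h|<\infty\,]\le\exp\{-n^{1-o(1)}\}.
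\]

For ii) we use the complex shift of \cite{PS}. Let $A\ni o$ be finite and connected. Let $\Sigma$ be the covariance matrix and $f$ the density of $\varphi|_{A^1}$. Then $\P[\cC^h=A]=\int_Of(u+h\mathbf 1)\,du$ for an orthant $O$, and this is an entire function of $h$. Since $\Sigma\ge\frac12\mathrm{Id}$, for real $h$ and $s$,
\[
|f(u+(h+is)\mathbf 1)|=f(u+h\mathbf 1)\,e^{s^2\langle\mathbf 1,\Sigma^{-1}\mathbf 1\rangle/2}\le f(u+h\mathbf 1)\,e^{(D+1)|A|s^2}.
\]
So $p_n(h)=\P[|\cC^h|=n]$ is entire, and $|p_n(h+is)|\le e^{(D+1)ns^2}p_n(h)$. Recall that $1-\theta(h)=\P[\varphi_o<h]+\sum_{n\ge1}p_n(h)$. Cauchy's estimate on discs of radius $cn^{-1/2}$ and Theorem~\ref{T:main} show that each series $\sum_np_n^{(k)}$ converges locally uniformly on $(-\infty,h_*)$. If $G$ is nonamenable, $\sum_np_n$ converges uniformly in a complex neighborhood of each $h<h_*$.
\end{proof}

\section{Gluing clusters}\label{S:glue}

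This section and the next prove Proposition~\ref{P:disc}. Fix $\eps>0$ with $h+2\eps<h_*$, and let $m$ and $n$ satisfy \eqref{e:mn}. Write $\lambda=\lambda(n^2)$ and $N=\lceil e^{m^5}\rceil$. We use the coupling of Proposition~\ref{P:sprinkle}, with forced vertices defined at level $h+\eps$. Thus $\{\varphi\ge h+\eps\}$ is the union of $\{\varphi'\ge h+2\eps\}$ and the forced vertices. All choices below are made with the help of auxiliary independent uniform labels on the finite subsets and paths of $G$, so that the resulting objects are invariant.

\subsection{Cells and links}
Let $\cM$ be the union of the clusters of $\{\varphi'\ge h+2\eps\}$ with at least $N$ vertices. Select a maximal family of disjoint connected subsets of $\cM$ with exactly $N$ vertices, greedily in the order of their labels. This is well defined, because each such set meets a bounded number of others. Every component of the rest of $\cM$ has fewer than $N$ vertices and is adjacent to a selected set. Attach it to one of them. We obtain a partition of $\cM$ into connected \emph{cells}, each with between $N$ and $2DN^2$ vertices.

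For $x\in\cM^m$, choose a shortest path $\gamma_x$ from $x$ to $\cM$, and let $\pi(x)$ be the cell in which it ends. For a family $A$ of cells, put
\[
[A]=\{x\in\cM^m:\pi(x)\in A\},\qquad w(A)=|[A]| .
\]
The weight $w$ of a single cell lies between $N$ and $w_{\max}:=2DN^2|B_m|\le e^{Cm^5}$.

Call $x$ \emph{good} if $x\in\cM^m$ and $\eta\ge-m$ on $B(x,m)$. By Proposition~\ref{P:holes} and \eqref{e:mn},
\begin{equation}\label{e:delta}
\delta:=\P[o\text{ is not good}]\le e^{-m^{\alpha/5}}+|B_m|e^{-cm^2}\le\frac1{32D\lambda}.
\end{equation}
A \emph{link} is an ordered pair $(x,y)$ of good neighboring vertices with $\pi(x)\ne\pi(y)$. It goes from the cell $\pi(x)$ to the cell $\pi(y)$. It is \emph{open} if every vertex of $\gamma_x\cup\gamma_y$ is forced. The reversal of an open link is an open link.

Let $\mathcal F$ be generated by $\varphi'$, $\eta$ and the labels used so far. Cells and links are $\mathcal F$-measurable. By \eqref{e:cost}, a link is open with conditional probability at least $p:=e^{-C_1m^3}$ given $\mathcal F$. The set $\gamma_x\cup\gamma_y$ meets the corresponding sets of at most $\Delta:=D|B_{2m+2}|$ links, its own included. Finally, set
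\[
\kappa=\frac{p}{48\Delta\lambda}\ \ge\ e^{-Cm^3}.
\]

\begin{lemma}[Core]\label{L:core}
There is an invariant random family $\cK$ of cells with the following properties.
\begin{itemize}
\item[i)] $\P[o\in[\cK]]\ge\frac12$.
\item[ii)] Almost surely, if a nonempty family $A\subset\cK$ is connected by open links and $w(A)\le n^2$, then more than $\kappa w(A)$ open links go from $A$ to $\cK\setminus A$.
\end{itemize}
\end{lemma}

The proof of the lemma is given in Section~\ref{S:core}.

\subsection{Proof of Proposition~\ref{P:disc}}
By i), the variable $|S\cap[\cK]|$ has mean at least $|S|/2$. As it is at most $|S|$, the event
\begin{equation}\label{e:quarter}
|S\cap[\cK]|\ge|S|/4
\end{equation}
has probability at least $\frac13$. We show that on this event many vertices must be removed in order to disconnect $S^m$.

Assume \eqref{e:quarter}. Let $U$ be a finite set such that $S^m$ meets no component of $\{\varphi\ge h+\eps\}\setminus U$ with more than $2n$ vertices. Let $\cR$ be the family of cells of $\cK$ within distance $m$ of $U$. Then $w(\cR)\le|U|\,|B_m|\,w_{\max}$.

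Consider a component $A$ of $\cK\setminus\cR$, for the adjacency given by open links, such that $[A]$ meets $S$. The cells of $A$ avoid $U$. So do the paths of the links between them, because $\gamma_x$ stays within distance $m$ of $\pi(x)$. Hence all the cells of $A$ lie in one component of $\{\varphi\ge h+\eps\}\setminus U$, and this component meets $S^m$. They therefore contain at most $2n$ vertices in total, and $w(A)\le2n|B_m|\le n^2$. By ii), more than $\kappa w(A)$ open links go from $A$ to $\cK\setminus A$, and all of them end in $\cR$. At most $Dw(\cR)$ links end in $\cR$. Summing over these components, we get
\[
|S|/4\le w(\cR)+\sum_Aw(A)\le(1+D/\kappa)\,w(\cR).
\]
It follows that $|U|>e^{-C_2m^5}|S|$ for a suitable constant $C_2$.

Let $\mathcal A$ be the event that, for every $U$ with $|U|\le e^{-C_2m^5}|S|$, the set $S^m$ meets a component of $\{\varphi\ge h+\eps\}\setminus U$ with more than $2n$ vertices. We have shown that $\P[\mathcal A]\ge\frac13$. Let $\mathcal B$ be the event $\{S^m\cap\cJ_n^h(\varphi)=\emptyset\}$. Both events depend only on the field in $\Lambda=S^{m+2n}$, and we view them as subsets of $\R^\Lambda$.

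Take $a\in\mathcal A$ and $b\in\mathcal B$, and let $U=\{x\in\Lambda:a_x-b_x\ge\eps\}$. Since $\{a\ge h+\eps\}\setminus U\subset\{b\ge h\}$, the set $U$ has at least
\[
k:=\lfloor e^{-C_2m^5}|S|\rfloor+1
\]
elements. As $k\le n^2$, Lemma~\ref{L:conc} gives
\[
\P[\mathcal B]\le3\exp\{-\eps^2k/(4\lambda)\}\le3\exp\{-e^{-m^6}|S|\},
\]
where the last step uses \eqref{e:mn}. \qed

\section{Controlling the core}\label{S:core}

It remains to prove Lemma~\ref{L:core}. For a finite family $A$ of cells, let $L(A)$ be the number of links from $A$ to cells outside $A$, and let $L^{\rm op}(A)$ be the number of those that are open.

\subsection{Open links are well distributed}
Cells are large, so there are few connected families of a given weight. This allows a union bound over all of them.

\begin{lemma}\label{L:abs}
Let $\mathcal E$ be the event that $o\in\cM^m$ and that some finite family $A\ni\pi(o)$, connected by links, satisfies
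\begin{equation}\label{e:unfair}
L^{\rm op}(A)<\frac{p}{2\Delta}L(A)-\kappa w(A).
\end{equation}
Then $\P[\mathcal E]\le1/(16D\lambda)$.
\end{lemma}

\begin{proof}
Condition on $\mathcal F$ and fix $A$. Among the links counted by $L(A)$, we can choose at least $L(A)/\Delta$ whose paths are pairwise disjoint. These are open independently, each with probability at least $p$. Thus
\[
\E\big[e^{-L^{\rm op}(A)}\mid\mathcal F\big]\le\exp\{-(1-e^{-1})\,pL(A)/\Delta\}.
\]
By Markov's inequality, \eqref{e:unfair} has conditional probability at most $e^{-\kappa w(A)}$. If $A$ consists of $j$ cells, then $w(A)\ge jN$. At most $Dw_{\max}$ links leave any cell, so at most $(eDw_{\max})^j\le e^{Cm^5j}$ connected families of $j$ cells contain $\pi(o)$. Since $\kappa N\ge e^{m^5/2}$,
\[
\P[\mathcal E]\le\sum_{j\ge1}\exp\big\{(Cm^5-e^{m^5/2})j\big\}\le e^{-m}\le\frac1{16D\lambda}.\qedhere
\]
\end{proof}

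\subsection{Proof of Lemma~\ref{L:core}}
We remove cells in rounds, starting from the family $\cK_0$ of all cells. In round $j\ge0$, call a nonempty family $A\subset\cK_j$ \emph{loose} if it is connected by open links, $w(A)\le n^2$, and at most $\kappa w(A)$ open links go from $A$ to $\cK_j\setminus A$. Give the loose families fresh independent uniform labels. Remove each one whose label is smaller than that of every other loose family meeting it, and let $\cK_{j+1}$ be what remains. The removed families, over all rounds, are pairwise disjoint. We call them \emph{pieces}, and we set $\cK=\bigcap_j\cK_j$.

Suppose that $A\subset\cK$ violates ii). Only finitely many cells are linked to $A$, so $A$ is loose in every sufficiently late round. The number of loose families meeting a given one is bounded by a deterministic constant. Hence a loose family is removed with conditional probability bounded away from zero in each round. As there are countably many candidates for $A$, property ii) holds almost surely.

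We turn to i). Let $\cP$ be the union of the sets $[A]$ over all pieces $A$. For $x\in\cP$, let $A_x$ be the piece containing $\pi(x)$. For a quantity $\Phi(A)$ attached to pieces, write
\[
\overline{\Phi}=\E\big[1_{\{o\in\cP\}}\,\Phi(A_o)/w(A_o)\big].
\]
If $\Phi(A)=\sum_{x\in[A]}f(x)$ for an invariant function $f\ge0$, then \eqref{e:mtp} gives $\overline\Phi=\E[1_{\{o\in\cP\}}f(o)]$. We use this identity to compare three quantities.

First, let $f(x)$ be the number of neighbors $y$ of $x$ such that $x$ or $y$ is not good. Then $\E[f(o)]\le2D\delta$. Let $A$ be a piece. A pair of neighbors $(x,y)$ with $x\in[A]$ and $y\notin[A]$ is either a link leaving $A$ or is counted by $f(x)$. Since $w(A)\le n^2$, Lemma~\ref{L:iso} gives $w(A)/\lambda\le L(A)+\sum_{x\in[A]}f(x)$. Hence
\begin{equation}\label{e:one}
\lambda^{-1}\,\P[o\in\cP]\le\overline L+2D\delta .
\end{equation}

Second, call an open link \emph{charged} if, for some $j$, it goes from a piece $A$ removed in round $j$ to a cell of $\cK_j\setminus A$. At most $\kappa w(A)$ charged links leave the piece $A$. So the expected number of charged links $(o,y)$ is at most $\kappa$. By \eqref{e:mtp}, the same bound holds for the charged links $(y,o)$. If an open link leaves a piece and is not charged, then it ends in a piece that was removed earlier, and its reversal is charged. Therefore
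\begin{equation}\label{e:two}
\overline{L^{\rm op}}\le2\kappa .
\end{equation}

Third, $L(A_o)\le Dw(A_o)$ always holds. Outside the event $\mathcal E$ of Lemma~\ref{L:abs}, we also have $L(A_o)\le\frac{2\Delta}{p}\big(L^{\rm op}(A_o)+\kappa w(A_o)\big)$. Together with \eqref{e:two} and the definition of $\kappa$, this yields
\begin{equation}\label{e:three}
\overline L\le\frac{6\Delta\kappa}{p}+D\,\P[\mathcal E]\le\frac1{8\lambda}+\frac1{16\lambda}.
\end{equation}

Combining \eqref{e:delta}, \eqref{e:one} and \eqref{e:three}, we find that $\P[o\in\cP]\le\frac14$. Since $[\cK]=\cM^m\setminus\cP$ and $\P[o\notin\cM^m]\le\delta\le\frac14$, property i) follows. This completes the proof of Lemma~\ref{L:core}, and with it that of Theorem~\ref{T:main}. \qed

\begin{remark}\label{R:final}
The argument needs a radius $m$ at which holes have probability well below $1/\lambda(n^2)$, while the cost $e^{Cm^3}$ of crossing distance $m$ is only $n^{o(1)}$. On graphs of polynomial growth $\lambda(n^2)$ is a power of $n$, and Proposition~\ref{P:holes} cannot meet both demands. For the vacant set of random interlacements, the main missing ingredient is Proposition~\ref{P:sprinkle}. Sprinkling there removes whole trajectories, and a single trajectory may block many of the paths used in Sections~\ref{S:deduce} and \ref{S:glue}. On $\Z^d$ this rigidity is overcome in \cite{RI2,GRS} by rerouting trajectories inside boxes. We do not know a substitute on general graphs.
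\end{remark}

\end{document}
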